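\documentclass[12pt]{article}

\title{The Number of Uncountable Models in Positive Model Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\FF}{\mathbb{F}}

\usepackage[round]{natbib}

\begin{document}
\maketitle

\begin{abstract}
We show that Morley's conjecture, which Shelah proved for first-order theories,
is false in positive model theory. There is a countable superstable universal
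theory with amalgamation and joint embedding that has $2^\lambda$ existentially
closed models in every infinite cardinal $\lambda \le \beth_2$, and only
$\beth_2$ in every larger cardinal. Shelah's categoricity theorem for uncountable
theories fails too, and the least cardinality of a counterexample is exactly
$2^{\aleph_0}$. So for theories of cardinality $\aleph_1$ the categoricity
theorem is equivalent to the negation of the continuum hypothesis.
\end{abstract}

\section*{Introduction}

Classification theory grew out of the problem of computing the number
$I(T,\lambda)$ of models of cardinality $\lambda$ of a complete first-order
theory $T$. \citet{morley-cat} proved the conjecture of \L o\'s that a countable
theory categorical in one uncountable cardinal is categorical in all of them.
\citet{shelah-unc} removed the countability: a theory categorical in one
cardinal above $|T|$ is categorical in every such cardinal. Morley's conjecture
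states that $I(T,\lambda)$ is non-decreasing on uncountable cardinals when $T$
is countable. It was proved by \citet{shelah-book} by means of the main gap
theorem, and the possible functions were listed by \citet{hhl}.

Positive model theory gives up negation and keeps compactness. It studies the
positively closed models of an h-inductive theory
\citep{benyaacov,benyaacov-poizat}. The existentially closed models of a
universal theory are a special case, and the closest to first-order logic among
these are the {\em Robinson theories}, the universal theories with amalgamation
and joint embedding \citep{hrushovski}. Much of first-order model theory
survives. \citet{shelah-lazy} developed stability for existentially closed models
and proved Morley's theorem for them. Simplicity, omitting types and countable
categoricity have been carried over as well (see \citealp{pillay,haykazyan,kamsma}),
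and \citet{benyaacov-cat} proved a Morley theorem for complete models of
countable Hausdorff theories.

It is natural to ask whether the other two theorems above also survive. From now
on $I(T,\lambda)$ counts positively closed models, which for a universal theory
means existentially closed ones. In infinitary logic Morley's conjecture fails
for a trivial reason, as a sentence may have no large models, and categoricity
need not transfer \citep{hart-shelah}. But the models of a Robinson theory sit
in a saturated and homogeneous universal domain, just as in first-order logic.
Homogeneity alone is enough to transfer categoricity to all sufficiently large
cardinals \citep{shelah-diagrams}.

We prove that both theorems fail, already for superstable Robinson theories. For
every $n \ge 2$ we construct a countable one with
$$I(T,\lambda) = \begin{cases}
2^\lambda & \text{if } \aleph_0 \le \lambda \le \beth_n, \\
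\beth_2 & \text{if } \lambda > \beth_n
\end{cases}$$
(Theorem \ref{morleyfails}). Its models of cardinality $\beth_n$ code arbitrary
graphs, while each larger model is determined by its cardinality and a subgroup
of $2^\omega$. A variant of cardinality $2^{\aleph_0}$ is categorical above
$\beth_n$ and has the maximal number of models in $(2^{\aleph_0})^+$ (Theorem
\ref{losfails}). This cardinality is optimal, as the categoricity theorem holds
for h-inductive theories of cardinality less than $2^{\aleph_0}$ with the joint
continuation property and arbitrarily large models (Theorem \ref{losholds}). To
our knowledge neither counterexample was known, even for general h-inductive
theories. We do not decide whether $I(T,\lambda)$ is always non-decreasing from
some cardinal on.

The examples rest on the distinction between definable and type-definable sets,
which \citet{haykazyan} argued should be kept in positive model theory. We start
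from a structure made of torsors, a variant of the standard example of the
omitting types order property. A partition theorem of \citet{erdos-hajnal} shows
that a certain type can be omitted only in small models. Bounds on the size of
models omitting a type in stable and superstable theories go back to
\citet{hrushovski-shelah}. The new step is to make one type-definable set
positively definable. It is chosen so that it imposes nothing on a model that
omits the type, and destroys all the non-structure in a model that realises it.

\section{Preliminaries}

\subsection{Positive Model Theory}

We refer to \citet{benyaacov-poizat} and \citet{kamsma} for the material of this
subsection. Signatures may have many sorts, and sorts may be empty. The
cardinality of a structure is the sum of the cardinalities of its sorts. We
write $|T|$ for the number of sorts and symbols of $T$, or $\aleph_0$ if that is
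finite.

A {\em positive} formula is built from atomic formulas, $\top$ and $\bot$ by
$\land$, $\lor$ and $\exists$. An {\em h-inductive} theory is a set of sentences
$\forall \bar x(\phi \to \psi)$ with $\phi$ and $\psi$ positive. A model is {\em
positively closed} if every homomorphism from it to a model of the theory
reflects positive formulas. The theory has the {\em joint continuation property}
if any two models have homomorphisms to a third. We write $I(T,\lambda)$ for the
number of positively closed models of cardinality $\lambda$ up to isomorphism,
and call $T$ {\em categorical in $\lambda$} if this number is $1$. We call $T$
{\em unbounded} if it has arbitrarily large positively closed models.

We always regard a universal theory as an h-inductive theory by adding symbols
for the negations of its relation symbols and of equality. Then homomorphisms
are embeddings, positively closed means existentially closed, and joint
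continuation is joint embedding. In a Robinson theory the positive type of a
tuple in an existentially closed model is determined by its quantifier-free
type.

The next two facts are used only for Theorem \ref{losholds}.

\begin{fact}
\label{monster}
Let $T$ be h-inductive with the joint continuation property. Fix a cardinal, and
call a set {\em small} if it has smaller cardinality. There is a positively
closed model $\MM$ with the following properties.
\begin{itemize}
\item Every small positively closed model embeds in $\MM$.
\item Every small finitely satisfiable set of positive formulas with parameters
in $\MM$ is satisfiable in $\MM$.
\item Small tuples with the same positive type are conjugate under an
automorphism.
\item If a positive formula fails of $\bar a$, then $\bar a$ satisfies a
positive formula that contradicts it modulo $T$.
\item A subset $N \subseteq \MM$ is a positively closed model if and only if
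every satisfiable positive formula in one variable over $N$ has a solution in
$N$.
\end{itemize}
\end{fact}

By a {\em type over $A$} we mean the positive type over $A$ of a finite tuple in
a positively closed model. A theory is {\em superstable} if there are at most
$|A| + 2^{|T|}$ types over every set $A$.

The positively closed models of $T$ are the models that omit a certain family of
$|T|$ partial first-order types. So the omitting types theorem of
\citet{morley-omit} (see also \citealp[VII.5]{shelah-book}) provides positively
closed Ehrenfeucht--Mostowski models when $T$ is unbounded. Taking a
well-ordered spine gives the following.

\begin{fact}
\label{em}
If $T$ is unbounded and $\lambda \ge |T|$, then $T$ has a positively closed model
of cardinality $\lambda$ that realises at most $|T|$ types over each subset of
cardinality at most $|T|$.
\end{fact}

\subsection{Colourings}

Put $\beth_0(\kappa) = \kappa$ and $\beth_{n+1}(\kappa) = 2^{\beth_n(\kappa)}$,
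and write $\beth_n$ for $\beth_n(\aleph_0)$. A {\em walk} in a set $X$ is a
tuple in which consecutive entries are distinct. For $p, q \in X^n$ we write
$p \to q$ if there is a walk $(x_1, \dots, x_{n+1})$ with $p = (x_1, \dots, x_n)$
and $q = (x_2, \dots, x_{n+1})$. This implies $p \neq q$. A colouring of $X^n$
is {\em proper} if $p$ and $q$ have different colours whenever $p \to q$. We
include the short proof of the following known result.

\begin{fact}[\citealp{erdos-hajnal}]
\label{shift}
Let $\kappa$ be infinite and $n \ge 1$. Then $X^n$ has a proper colouring with
$\kappa$ colours if and only if $|X| \le \beth_{n-1}(\kappa)$.
\end{fact}

\begin{proof}
For $n = 1$ a proper colouring is an injection. So it suffices to show that
$X^{n+1}$ has a proper colouring with $\kappa$ colours if and only if $X^n$ has
one with $2^\kappa$ colours.

Let $d : X^{n+1} \to \kappa$ be proper. For $p \in X^n$ let $S(p)$ be the set of
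colours of the walks of length $n+1$ that begin with $p$. Suppose that the walk
$u$ witnesses $p \to q$. Then $u \to u'$ for every walk $u'$ of length $n+1$
that begins with $q$. Hence $d(u) \in S(p) \setminus S(q)$, and $S$ is proper.

Conversely let $S$ be a proper colouring of $X^n$ with $2^\kappa$ colours. We may
take the colours to be subsets of $\kappa$ none of which contains another. If
$u$ witnesses $p \to q$, choose $d(u) \in S(p) \setminus S(q)$, and colour the
tuples that are not walks arbitrarily. If $u \to u'$ and $u$ ends with $q$, then
$u'$ begins with $q$. So $d(u) \notin S(q)$ and $d(u') \in S(q)$.
\end{proof}

\section{Naming Closed Sets}

Let $U$ be a Robinson theory. Let $\Theta$ be a set of partial types, each
consisting of quantifier-free formulas in finitely many variables. In this
section we make the members of $\Theta$ definable without making their
complements definable.

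\begin{definition}
A {\em $\Theta$-system} over $M \models U$ is a finite set of quantifier-free
formulas and of conditions $\theta(\bar z)$ with $\theta \in \Theta$, in finitely
many unknowns and with parameters from $M$. We call $M$ {\em $\Theta$-closed} if
every $\Theta$-system over $M$ that has a solution in some extension
$N \models U$ has a solution in $M$.
\end{definition}

We define two theories. The h-inductive theory $U[\Theta]$ is obtained from $U$
by adding a relation symbol $P_\theta$ for each $\theta \in \Theta$, with the
axioms $P_\theta(\bar x) \to \phi(\bar x)$ for $\phi \in \theta$. No symbol for
the negation of $P_\theta$ is added. The universal theory
$U\langle\Theta\rangle$ is obtained from $U$ by adding a sort $Z_\theta$ for each
$\theta$, and a tuple $\bar g_\theta$ of unary functions from $Z_\theta$ to the
sorts of the variables of $\theta$. The new axioms say that $\bar g_\theta$ is
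injective and that $\phi(\bar g_\theta(z))$ holds for all $\phi \in \theta$.

A model $M$ of $U$ has expansions $M[\Theta]$ and $M\langle\Theta\rangle$, in
which $P_\theta$ and $Z_\theta$ are the whole set $\theta(M)$ of realisations.

\begin{proposition}
\label{naming}
The theory $U[\Theta]$ has the joint continuation property, and
$U\langle\Theta\rangle$ is a Robinson theory. Their positively closed models are,
up to isomorphism, the structures $M[\Theta]$ and $M\langle\Theta\rangle$
respectively, where $M$ is $\Theta$-closed. Hence for infinite
$\lambda > |\Theta|$ both $I(U[\Theta],\lambda)$ and
$I(U\langle\Theta\rangle,\lambda)$ equal the number of $\Theta$-closed models of
cardinality $\lambda$.
\end{proposition}

\begin{proof}
A model of $U\langle\Theta\rangle$ is, up to isomorphism, a model $M$ of $U$
together with a subset of each $\theta(M)$. So it embeds in
$M\langle\Theta\rangle$. As the types are quantifier-free, an embedding
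$M \to N$ lifts uniquely to an embedding
$M\langle\Theta\rangle \to N\langle\Theta\rangle$. So we can amalgamate, or
jointly embed, models of $U\langle\Theta\rangle$ by doing this for their reducts
and expanding the result.

If $\bar a \in \theta(M)$, then $\bar g_\theta(z) = \bar a$ has a solution in
$M\langle\Theta\rangle$. So every existentially closed model has the form
$M\langle\Theta\rangle$. Every extension of $M\langle\Theta\rangle$ embeds over it
in some $N\langle\Theta\rangle$ with $N \supseteq M$. In such structures a
variable of sort $Z_\theta$ can be replaced by a tuple of variables subject to
$\theta$. Thus existential formulas correspond to finite disjunctions of
statements that a $\Theta$-system has a solution. Therefore
$M\langle\Theta\rangle$ is existentially closed if and only if $M$ is
$\Theta$-closed.

For $U[\Theta]$ the identity map is a homomorphism from any model with reduct $M$
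to $M[\Theta]$, and an embedding $M \to N$ is a homomorphism
$M[\Theta] \to N[\Theta]$. The same argument then applies. Finally, if
$\lambda > |\Theta|$ is infinite, then $M$ has cardinality $\lambda$ if and only
if $M\langle\Theta\rangle$ does.
\end{proof}

The following example shows the mechanism of the next section in its simplest
form.

\begin{example}
\label{two}
Fix $k \ge 1$, and let $U$ say that the constants $d_0, d_1, \dots$ are distinct.
Put $\nu(d_i) = i$, and $\nu(x) = \infty$ if $x$ is not a constant. Let
$\theta(x_1, \dots, x_k, y)$ say that the $x_i$ are distinct and that for every
$j < \omega$
$$\min_i \nu(x_i) \ge 2j \quad \text{implies} \quad \nu(y) \ge j.$$
We claim that $M$ is $\{\theta\}$-closed if and only if its number of
non-constants is either less than $k$ or infinite.

If $\bar a$ consists of $k$ distinct non-constants, then $\theta(\bar a, y)$ says
that $y$ is not a constant. So a closed model containing $\bar a$ has infinitely
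many non-constants. A model with infinitely many is closed, since any finite
subset of an extension can be embedded in it over given parameters.

Suppose now that $M$ has fewer than $k$ non-constants, and take a solution of a
system in an extension. Say that $l$ of its entries are neither constants nor
parameters. Choose $m > l$ above the indices of all constants in the system and
the solution, and replace these entries by $d_m, \dots, d_{m+l-1}$. This
preserves the quantifier-free formulas, and every condition $\theta(\bar x, y)$
in which $\min_i \nu(x_i)$ was finite. If the minimum was infinite, then so was
$\nu(y)$, and some $x_i$ has been replaced. So the new minimum is less than $2m$
and the new value of $\nu(y)$ is at least $m$. This proves the claim.

Thus $U\langle\{\theta\}\rangle$ is an uncountably categorical Robinson theory
with exactly $k+1$ countable existentially closed models. So the theorem of
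\citet{baldwin-lachlan} fails for Robinson theories, as does Vaught's theorem
that the number of countable models is never two. The latter was known to fail
for h-inductive theories by an example of \citet{poizat}, in which inequality is
not positively definable.
\end{example}

\section{Coloured Torsors}

Let $G = \FF_2^\omega$, a vector space over $\FF_2$ with the product topology.
For $g \in G$ let $\ord(g)$ be the least $i$ with $g(i) \neq 0$, and let
$\ord(0) = \infty$. Then $\ord(g+h) \ge \min(\ord(g), \ord(h))$, with equality if
the two orders differ.

Fix $n \ge 2$. We define a universal theory $U_n$ with a sort $Y$ of {\em
vectors} and a sort $F$ of {\em points}.
\begin{itemize}
\item $Y$ is a vector space over $\FF_2$.
\item There is a map $\pi : F \to Y^n$, given by $n$ function symbols. We write
$F_p$ for the fibre over $p$.
\item $Y$ acts freely on $F$ by $(v,y) \mapsto v+y$, preserving $\pi$. There is a
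function $v - v'$ from $F^2$ to $Y$. It satisfies $v' + (v-v') = v$ if
$\pi(v) = \pi(v')$, and is $0$ otherwise. So every nonempty fibre is a torsor
under $Y$.
\item Each sort has unary predicates $C_i$ for $i < \omega$. They give each
element $a$ a {\em colour} $c(a) \in G$, where $c(a)(i) = 1$ if and only if
$C_i(a)$ holds. The axioms say, coordinate by coordinate, that
$c(a+y) = c(a) + c(y)$ for $a \in Y \cup F$ and $y \in Y$.
\end{itemize}

Choose a {\em base point} $e_p$ in each nonempty fibre. A model is then
determined by the space $Y$, the linear map $c : Y \to G$, the set of $p$ with
$F_p$ nonempty, and the colours $c(e_p)$. These data can be arbitrary, and
enlarging them gives an extension of the model.

\begin{lemma}
\label{basic}
The theory $U_n$ is a Robinson theory whose finitely generated models are finite.
For any $\Theta$ the theory $U_n\langle\Theta\rangle$ is superstable.
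\end{lemma}

\begin{proof}
Let $A \subseteq B_1, B_2$ be models. Choose base points in $A$ and extend the
choice to base points $e^1_p$ and $e^2_p$ of $B_1$ and $B_2$. Form the pushout of
the two vector spaces over $Y_A$, with the induced colours. For each $p \in
Y_A^n$ whose fibre is empty in $A$ and nonempty in both $B_i$, add a new basis
vector $u_p$ of colour $c(e^1_p) + c(e^2_p)$ and put $e^2_p = e^1_p + u_p$. Keep
all the other base points. This gives an amalgam. Joint embedding follows, as the
model with $Y = 0$ and $F = \emptyset$ embeds in every model.

The structure generated over a model $A$ by a finite tuple is obtained by adding
finitely many basis vectors and finitely many base points. So it is finite if $A$
is. Moreover the quantifier-free type of the tuple over $A$ is described by a
finite list of integers, elements of $A$ and colours. So there are at most
$|A| + 2^{\aleph_0}$ such types. The same bound holds in the Robinson theory
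$U_n\langle\Theta\rangle$, since an element of $Z_\theta$ is determined by its
image under $\bar g_\theta$.
\end{proof}

In a model $M$ the set $H_M = c(Y)$ is a subgroup of $G$, and the colours that
occur in a nonempty fibre form a coset of $H_M$.

\begin{definition}
A model $M \models U_n$ is {\em full} if all its fibres are nonempty and $H_M$ is
dense in $G$. A {\em collision} is a pair of points $v, v'$ with
$\pi(v) \to \pi(v')$ and $c(v) = c(v')$.
\end{definition}

For $r \in G$ let $\theta_r(v,v',w)$ be the partial type of three points saying
that $\pi(v) \to \pi(v')$ and that for every $j < \omega$
$$\ord(c(v) + c(v')) \ge 2j \quad \text{implies} \quad \ord(c(w) + r) \ge j.$$
Each of these conditions is a quantifier-free formula. If $(v,v')$ is a
collision, then $\theta_r(v,v',w)$ says exactly that $c(w) = r$. For a subgroup
$R \le G$ put $\Theta_R = \{\theta_r : r \in R\}$. We shall use $R = 0$ and
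$R = G$.

\begin{proposition}
\label{closed}
A model $M \models U_n$ is $\Theta_R$-closed if and only if it is full and one of
the following holds.
\begin{enumerate}
\item[(a)] $M$ has no collision.
\item[(b)] For every $r \in R$, every fibre of $M$ has infinitely many points of
colour $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be $\Theta_R$-closed. In an extension we can put a point in any fibre,
and we can add a vector of any colour. Prescribing finitely many coordinates of a
colour is a quantifier-free condition. So $M$ is full. Suppose that $(v,v')$ is a
collision in $M$, and let $r \in R$, $p \in Y^n$ and $k < \omega$. Consider the
system saying that $w_1, \dots, w_k$ are distinct points over $p$ with
$\theta_r(v,v',w_i)$. It has a solution in the extension obtained by adding $k$
basis vectors of colour $r + c(e_p)$. So it has a solution in $M$, and (b) holds.

Conversely let $M$ be full and satisfy (a) or (b). Consider a $\Theta_R$-system
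over $M$ with a solution in $N \supseteq M$. Let $A \subseteq M$ be generated by
the parameters, and let $B \subseteq N$ be generated by $A$ and the solution.
Both are finite. We shall find a map $f : B \to M$ that fixes $A$ pointwise and
takes the solution to a solution.

Choose base points in $A$ and extend the choice to $B$. Form the vector space
$$V_B = Y_B \oplus \bigoplus_p \FF_2 e_p,$$
where $p$ ranges over the tuples whose fibre in $B$ is nonempty. We identify the
point $e_p + y$ with the corresponding element of $V_B$. Then $c$ extends to a
linear map $V_B \to G$. Define $V_A \subseteq V_B$ in the same way. Let
$b_1, \dots, b_l$ be a basis of $Y_B$ over $Y_A$, and let $b_{l+1}, \dots, b_k$
be the base points that are not in $A$. So $b_1, \dots, b_k$ is a basis of $V_B$
over $V_A$.

Suppose that we choose vectors $f(b_1), \dots, f(b_l)$ of $M$ that are linearly
independent over $Y_A$. This defines a linear injection $f : Y_B \to Y_M$ over
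$Y_A$. Suppose that for each base point $e_p \notin A$ we then choose any point
$f(e_p)$ of $M$ over $f(p)$. Put $f(e_p) = e_p$ for $e_p \in A$, and
$f(e_p + y) = f(e_p) + f(y)$. Then $f : B \to M$ is injective, fixes $A$ and
commutes with all function symbols. In particular it preserves the relation
$\pi(v) \to \pi(v')$. Let $\varepsilon : V_B \to G$ be the linear map that
vanishes on $V_A$ and has $\varepsilon(b_i) = c(f(b_i)) + c(b_i)$. Then
$$c(f(b)) = c(b) + \varepsilon(b) \quad \text{for all } b \in B.$$

Let $R_0 \le R$ be generated by the $r$ for which $\theta_r$ occurs in the
system, and let $W = c(V_B) + R_0$. This group is finite. Choose $m > k$ such
that $i < m$ for every $C_i$ in the quantifier-free formulas of the system, and
$\ord(g) < m$ for every nonzero $g \in W$. In both cases our choices will satisfy
\begin{equation}
\label{near}
\ord(\varepsilon(b)) \ge m \quad \text{for all } b \in V_B.
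\end{equation}
Then $f$ preserves the quantifier-free formulas of the system. It also preserves
every condition $\theta_r(v,v',w)$ of the system for which $c(v) \neq c(v')$.
Indeed, in this case
$$\ord(c(f(v)) + c(f(v'))) = \ord(c(v) + c(v')) < m.$$
If this order is at least $2j$, then $j < m$ and $\ord(c(w) + r) \ge j$, so
$\ord(c(f(w)) + r) \ge j$ by \eqref{near}. It remains to preserve the conditions
$\theta_r(v,v',w)$ in which $(v,v')$ is a collision, and hence $c(w) = r$.

{\em Suppose that (a) holds.} We choose the $f(b_i)$ in turn so that
$$\ord(\varepsilon(b_i)) = m + i - 1.$$
This asks for $c(f(b_i))$ to lie in a given nonempty open subset of $G$. As $H_M$
is dense, every coset of $H_M$ meets this subset in an infinite set. So the
choice is possible, and for $i \le l$ it can be made outside any given finite
subspace. The $\varepsilon(b_i)$ have distinct orders, so
\begin{equation}
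\label{window}
m \le \ord(\varepsilon(b)) < m + k < 2m \quad \text{for all } b \in V_B \setminus V_A.
\end{equation}
In particular \eqref{near} holds.

Consider one of the remaining conditions $\theta_r(v,v',w)$. Write $v = e_p + y$
and $v' = e_q + y'$, where $p \to q$ and so $p \neq q$. If $v + v' \in V_A$, then
$e_p, e_q \in A$ and $y + y' \in Y_A$. But then $(e_p + y + y', e_q)$ is a
collision in $M$, contrary to (a). So $v + v' \notin V_A$, and \eqref{window}
gives
$$\ord(c(f(v)) + c(f(v'))) = \ord(\varepsilon(v+v')) < 2m.$$
On the other hand $\ord(c(f(w)) + r) = \ord(\varepsilon(w)) \ge m$. Hence
$\theta_r(f(v), f(v'), f(w))$ holds.

{\em Suppose that (b) holds.} Every fibre has infinitely many points of colour
$0$. So the set of colours in each fibre is $H_M$, and the kernel of $c$ on $Y_M$
is infinite. Thus each colour in $H_M$ occurs infinitely often in $Y_M$ and in
every fibre. Also $R \subseteq H_M$. Therefore the subspace
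$W_0 = c(V_A) + R_0$ of $W$ lies in $H_M$. There is a linear map
$\rho : W \to H_M$ that is the identity on $W_0$ and has
$\ord(\rho(g) + g) \ge m$ for all $g \in W$. To find it, use the density of $H_M$
to define it on a basis of $W$ over $W_0$.

Choose the $f(b_i)$ with $c(f(b_i)) = \rho(c(b_i))$. By linearity
$c(b) + \varepsilon(b) = \rho(c(b))$ for all $b \in V_B$, so \eqref{near} holds.
In each of the remaining conditions $c(f(w)) = \rho(r) = r$. Hence
$\theta_r(f(v), f(v'), f(w))$ holds.
\end{proof}

\section{The Number of Models}

We now count the two kinds of models in Proposition \ref{closed}.

\begin{lemma}
\label{wild}
Every full model of $U_n$ without collisions has cardinality at most $\beth_n$.
If $\aleph_0 \le \lambda \le \beth_n$, then there are $2^\lambda$ pairwise
non-isomorphic such models of cardinality $\lambda$.
\end{lemma}

\begin{proof}
A full model $M$ has cardinality $|Y|$. It determines a colouring
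$p \mapsto c(F_p)$ of $Y^n$ by cosets of $H_M$, and it has no collision if and
only if this colouring is proper. There are at most $2^{\aleph_0}$ cosets. So in
that case Fact \ref{shift} gives $|Y| \le \beth_{n-1}(2^{\aleph_0}) = \beth_n$.

Now let $\aleph_0 \le \lambda \le \beth_n$. Let $H$ be the countable dense
subgroup of $G$ consisting of the sequences of finite support. Take a vector
space $Y$ of cardinality $\lambda$ and a linear surjection $c : Y \to H$. Split
$G/H$ into two sets $K_0$ and $K_1$ of cardinality $2^{\aleph_0}$. By Fact
\ref{shift} there are proper colourings $d_i : Y^n \to K_i$. Given a graph $E$
with vertex set $Y$, define
$$d_E(x_1, \dots, x_n) = \begin{cases}
d_1(x_1, \dots, x_n) & \text{if } (x_1,x_2) \in E, \\
d_0(x_1, \dots, x_n) & \text{otherwise.}
\end{cases}$$
This colouring is proper, because $K_0$ and $K_1$ are disjoint. Let $M_E$ be the
model that has, over each $p \in Y^n$, a base point with colour in the coset
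$d_E(p)$. It is full and has no collision.

An isomorphism $M_E \to M_{E'}$ restricts to a permutation $g$ of $Y$, and it
maps $F_p$ onto $F_{g(p)}$ preserving colours. So $d_E(p) = d_{E'}(g(p))$ for all
$p$, and $g$ is an isomorphism from $E$ to $E'$. There are $2^\lambda$ pairwise
non-isomorphic graphs on $\lambda$ vertices.
\end{proof}

\begin{lemma}
\label{tame}
Let $\lambda > 2^{\aleph_0}$. The map $M \mapsto H_M$ is a bijection from the
isomorphism classes of full models of cardinality $\lambda$ that satisfy (b) to
the dense subgroups of $G$ that contain $R$.
\end{lemma}

\begin{proof}
The group $H_M$ is an isomorphism invariant, and we saw that (b) implies
$R \subseteq H_M$. The space $Y$ splits as $H_M \oplus K$, with $c$ the first
projection. Since $\lambda > |H_M|$, the dimension of $K$ is $\lambda$. By (b) we
can choose all base points of colour $0$. So $H_M$ and $\lambda$ determine $M$.
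Conversely, for any dense $H \supseteq R$ these data define a full model of
cardinality $\lambda$ that satisfies (b).
\end{proof}

\begin{theorem}
\label{morleyfails}
For every $n \ge 2$ there is a countable superstable Robinson theory $T$ such
that
$$I(T,\lambda) = \begin{cases}
2^\lambda & \text{if } \aleph_0 \le \lambda \le \beth_n, \\
\beth_2 & \text{if } \lambda > \beth_n.
\end{cases}$$
In particular $I(T,\beth_n) > I(T,\lambda)$ for every $\lambda > \beth_n$. So
Morley's conjecture fails for existentially closed models, and hence in positive
model theory.
\end{theorem}

\begin{proof}
Take $R = 0$ and $T = U_n\langle\Theta_0\rangle$. This is a countable theory with
three sorts. It is a superstable Robinson theory by Proposition \ref{naming} and
Lemma \ref{basic}. For infinite $\lambda$ the number $I(T,\lambda)$ counts the
models of cardinality $\lambda$ described in Proposition \ref{closed}.

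If $\lambda \le \beth_n$, then Lemma \ref{wild} gives $2^\lambda$ of them, which
is the largest possible number. If $\lambda > \beth_n$, then the same lemma shows
that they all satisfy (b). By Lemma \ref{tame} their number is the number of
dense subgroups of $G$. The quotient of $G$ by a countable dense subgroup has
dimension $2^{\aleph_0}$, so this number is $2^{2^{\aleph_0}} = \beth_2$.
\end{proof}

\begin{remark}
With no conditions $\theta_r$ to preserve, the construction in case (a) of
Proposition \ref{closed} shows that the existentially closed models of $U_n$
itself are the full ones. Fullness is first-order, so $U_n$ has a model
completion. This is a superstable first-order theory with $2^\lambda$ models in
every infinite $\lambda$, by the proof of Lemma \ref{wild} with arbitrary $d_0$
and $d_1$. Its saturated models satisfy (b), and the relations added in
$U_n[\Theta_R]$ are type-definable in them. So the model completion and all the
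theories $U_n[\Theta_R]$ have the same spaces of maximal types in the sense of
\citet{benyaacov}. The differences in their numbers of models are recorded only
by the spectral spaces of types of \citet{haykazyan}.
\end{remark}

\begin{remark}
The function in Theorem \ref{morleyfails} is not the spectrum of any countable
first-order theory, but it does lie below the bound
$\beth_{\omega_1}(|\alpha| + \aleph_0)$ that the main gap gives for
$I(T,\aleph_\alpha)$ on the structure side. We do not know whether the main gap,
or Morley's conjecture, holds for countable h-inductive theories in all
sufficiently large cardinals. The theorem shows that no cardinal below
$\beth_\omega$ can be a uniform threshold for the latter.
\end{remark}

\section{Categoricity}

With continuum many symbols a collision can force every colour to occur.

\begin{theorem}
\label{losfails}
For every $n \ge 2$ there is a superstable Robinson theory $T$ with
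$|T| = 2^{\aleph_0}$ such that
$$I(T,\lambda) = \begin{cases}
2^\lambda & \text{if } 2^{\aleph_0} < \lambda \le \beth_n, \\
1 & \text{if } \lambda > \beth_n.
\end{cases}$$
\end{theorem}

\begin{proof}
Take $R = G$ and $T = U_n\langle\Theta_G\rangle$. For $\lambda > 2^{\aleph_0}$ we
count as in Theorem \ref{morleyfails}. The only subgroup in Lemma \ref{tame} is
now $G$ itself.
\end{proof}

This theory has continuum many sorts. The h-inductive theory $U_n[\Theta_G]$ has
two sorts and the same values of $I(T,\lambda)$. We now show that there is no
smaller counterexample.

\begin{theorem}
\label{losholds}
Let $T$ be an unbounded h-inductive theory with the joint continuation property,
and let $|T| < 2^{\aleph_0}$. If $T$ is categorical in some cardinal above $|T|$,
then it is categorical in every cardinal above $|T|$.
\end{theorem}

For countable universal theories this is in \citet{shelah-lazy}. The proof below
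is that of \citet{morley-cat}, arranged so as to avoid complements. Put
$\kappa = |T|$ and assume that $T$ is categorical in $\lambda > \kappa$. We work
in a model $\MM$ as in Fact \ref{monster}, for which all the cardinals we consider
are small. {\em Definable} means positively definable with parameters. By Fact
\ref{monster}, two tuples with different types over $A$ lie in disjoint
$A$-definable sets.

Define a rank on nonempty definable sets as follows. We always have
$\rk(X) \ge 0$. We have $\rk(X) \ge \alpha + 1$ if $X$ has two disjoint definable
subsets of rank at least $\alpha$. For limit $\delta$ we have $\rk(X) \ge \delta$
if $\rk(X) \ge \alpha$ for all $\alpha < \delta$. The rank is invariant under
automorphisms.

\begin{lemma}
Every nonempty definable set has ordinal rank.
\end{lemma}

\begin{proof}
Otherwise some definable set has rank at least $\alpha$ for all $\alpha$. Every
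such set has two disjoint definable subsets with the same property, since the
definable sets form a set. So we can build a binary tree of nonempty definable
sets. Its branches give $2^{\aleph_0} \ge \kappa^+$ types over a countable set
$A$. As $T$ is unbounded, there is a positively closed model of cardinality
$\lambda$ that contains $A$ and realises $\kappa^+$ of these types. It is not
isomorphic to the model of Fact \ref{em}, contrary to categoricity.
\end{proof}

Call a tuple {\em isolated} over $A$ if it lies in an $A$-definable set all of
whose members have the same type over $A$.

\begin{lemma}
\label{tt}
\begin{enumerate}
\item There are at most $|A| + \kappa$ types over any set $A$.
\item Every set $C$ of cardinality $\lambda$ lies in a positively closed model of
cardinality $\lambda$ whose elements are isolated over $C$.
\item If $M$ is positively closed, $A \subseteq M$ and $|M| > |A| + \kappa$, then
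$M$ contains an infinite $A$-indiscernible sequence of distinct elements.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In each type over $A$ choose an $A$-definable set of least rank. If two
different types had the same chosen set $X$, then they would give two disjoint
subsets of $X$ of rank at least $\rk(X)$, which is impossible.

2. Every nonempty $A$-definable set contains an element isolated over $A$.
Indeed, a nonempty $A$-definable subset of least rank cannot have two disjoint
nonempty $A$-definable subsets. So in $\omega$ rounds of $\lambda$ steps we can
build a well-ordered sequence $(b_i)$ with each $b_i$ isolated over $Cb_{<i}$,
such that $N = C \cup \{b_i\}_i$ meets every nonempty $N$-definable set in one
variable. Then $N$ is a positively closed model.

We show by induction on $i$ that finite tuples from $Cb_{\le i}$ are isolated
over $C$. Let $\bar b$ be a tuple from $Cb_{<i}$. Enlarge it so that some formula
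$\eta(x,\bar b)$ isolates $b_i$ over $Cb_{<i}$, and let $\chi(\bar y)$ isolate
$\bar b$ over $C$. By homogeneity $\chi(\bar y) \land \eta(x,\bar y)$ isolates
$\bar b b_i$ over $C$. Subtuples are isolated by projecting.

3. Put $\mu = |A| + \kappa$. Call an $M$-definable set in one variable {\em large}
if it has more than $\mu$ elements in $M$. Some sort is large. Let $X$ be a large
set of least rank $\alpha$, and add its parameters to $A$. For $B \supseteq A$
call $b \in X$ {\em generic} over $B$ if every $B$-definable subset of $X$ that
contains $b$ has rank at least $\alpha$. As in part 1, any two elements generic
over $B$ have the same type over $B$.

If $A \subseteq B \subseteq M$ and $|B| \le \mu$, then the $B$-definable sets
that are not large cover at most $\mu$ elements of $M$. Any other element of
$X \cap M$ is generic over $B$ and lies outside $B$. So there are distinct
$a_0, a_1, \ldots \in M$ with $a_i$ generic over $Aa_{<i}$. Let
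$i_0 < \dots < i_k$, and suppose that an automorphism fixing $A$ takes
$a_{i_0} \dots a_{i_{k-1}}$ to $a_0 \dots a_{k-1}$. It takes $a_{i_k}$ to an
element generic over $Aa_{<k}$, which has the same type as $a_k$ over this set.
By induction the sequence is indiscernible over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{losholds}]
Call a positively closed model {\em saturated} if it realises every type in one
variable over each subset of smaller cardinality. Two saturated models of the
same cardinality are isomorphic by back and forth. There are positively closed
models in all cardinals above $\kappa$ by Fact \ref{em}. So it suffices to show
that every positively closed model $M$ with $|M| > \kappa$ is saturated.

Suppose that $M$ omits a type $p(x)$ over $A \subseteq M$, where $|A| < |M|$. By
Lemma \ref{tt} there is an $A$-indiscernible sequence $I = (a_i : i < \omega)$ of
distinct elements of $M$. Every satisfiable formula $\chi(x)$ over $A \cup I$ has
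a solution in $M$, and this solution fails some formula $\phi_\chi \in p$.
Closing off in $\omega$ steps, we find $A_0 \subseteq A$ with $|A_0| \le \kappa$
that contains the parameters of $\phi_\chi$ whenever $\chi$ is over $A_0 \cup I$.
Let $p_0$ be the restriction of $p$ to $A_0$. Then every satisfiable formula
$\chi(x)$ over $A_0 \cup I$ has a solution that does not realise $p_0$.

By compactness there is a sequence $J$ of length $\lambda$ whose increasing finite
tuples have the same types over $A_0$ as those of $I$. Its entries are distinct.
Every formula over $A_0 \cup J$ is conjugate over $A_0$ to a formula over
$A_0 \cup I$. So every satisfiable $\chi(x)$ over $A_0 \cup J$ has a solution that
does not realise $p_0$. Consequently no realisation of $p_0$ is isolated over
$A_0 \cup J$. By part 2 of Lemma \ref{tt} there is a positively closed model of
cardinality $\lambda$ that contains $A_0$ and omits $p_0$.

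By part 1 there is also a chain of length $\kappa^+$ of positively closed models
of cardinality $\lambda$, in which each model realises all types over the union
of the earlier ones. The union of the chain is positively closed, has cardinality
$\lambda$ and realises all types over its subsets of cardinality at most
$\kappa$. These two models are not isomorphic, contrary to categoricity in
$\lambda$.
\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item $2^{\aleph_0} > \aleph_1$.
\item Every unbounded h-inductive theory of cardinality $\aleph_1$ with the joint
continuation property that is categorical in one cardinal above $\aleph_1$ is
categorical in all of them.
\item Every Robinson theory of cardinality $\aleph_1$ that is categorical in one
cardinal above $\aleph_1$ is categorical in all of them.
\end{enumerate}
\end{corollary}

\begin{proof}
$1 \implies 2$ is Theorem \ref{losholds}.

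$2 \implies 3$. A Robinson theory $T$ with a model of cardinality above $|T|$ has
a model with an infinite sort, so it is unbounded by compactness.

$3 \implies 1$. If $2^{\aleph_0} = \aleph_1$, then the theory of Theorem
\ref{losfails} with $n = 2$ has cardinality $\aleph_1$. It is categorical in
$\beth_2^+$ and not in $\aleph_2$.
\end{proof}

\end{document}
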